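\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\k{\mathbf k}
\def\W{\mathcal W}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\djs}{\mathit{DJ}}
\newcommand{\z}{\mathcal Z}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\barzk}{\mathcal Z_{\overline K}}

\begin{document}

\title[An explicit deformation for flag complexes]{An explicit deformation
in moment-angle complexes of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Grbi\'c, Panov, Theriault and Wu on
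the moment-angle complex $\zk$ of a flag complex~$K$. The first says that
$\zk$ is a wedge of spheres up to homotopy exactly when $K$ is Golod, or
exactly when its $1$-skeleton is chordal. The second says that $\Omega\zk$
and $\Omega\djs(K)$ are retracts of the corresponding loop spaces for the
vertex set of~$K$, and are products of spheres and loops on spheres. Both
follow from one homotopy, written down in coordinates, which is applied to
the identity map in the first case and to the evaluation of loops in the
second. No localisation is needed.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on $m$ vertices determines two basic spaces of toric
topology~\cite{BP}: the moment-angle complex $\zk\subset(D^2)^m$ and the
Davis--Januszkiewicz space $\djs(K)\subset(\C P^\infty)^m$. Their homotopy
theory is best understood when $K$ is flag. For such~$K$, Grbi\'c, Panov,
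Theriault and Wu~\cite{GPTW} treated the following problems, in which
$\overline K$ denotes the discrete complex on the vertices of~$K$:
\begin{itemize}
\item[--] deciding when $\zk$ is homotopy equivalent to a wedge of spheres,
and counting the spheres \cite[Th.~4.6, Cor.~4.7]{GPTW};
\item[--] finding right homotopy inverses for the maps
$\Omega\barzk\to\Omega\zk$ and $\Omega\djs(\overline K)\to\Omega\djs(K)$
\cite[Th.~5.3(a),(b)]{GPTW};
\item[--] decomposing $\Omega\zk$ and $\Omega\djs(K)$ into spheres and loops
on spheres \cite[Th.~5.3(c)]{GPTW}.
\end{itemize}
They solved the last two rationally and at odd primes, and integral solutions
were found later. The purpose of this paper is to solve all three, integrally,
by one elementary construction. The theorems are known; the contribution is
the proof.

Section~\ref{preli} fixes notation and lists the classical results that we
quote. Section~\ref{sec:comp} contains the construction,
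Proposition~\ref{comp}. It deforms a map into $\zk$ until at most one
coordinate at a time lies off the boundary circle. The rule is that, as one
coordinate moves into its disc, the neighbouring coordinates are pulled to the
basepoint along a given null homotopy. Flagness says precisely that this
motion stays inside~$\zk$.

In Section~\ref{sec:chordal} we deform the identity map of~$\zk$. If the
$1$-skeleton of $K$ is chordal, the required null homotopies are contractions
of polydiscs, so $\zk$ is a homotopy retract of the wedge of
spheres~$\barzk$. This is the main step in Theorem~\ref{wedge}. The proof
in~\cite{GPTW} rests on a gluing theorem of Grbi\'c and
Theriault~\cite{GT07}, and the spheres are counted there by finding generators
of the loop homology. Other proofs use discrete Morse theory~\cite{GW} or the
fat wedge filtration~\cite{IK}. The retraction itself was first obtained by
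Panov and Theriault~\cite{PT}, as a consequence of their theorem on loop
spaces.

In Section~\ref{sec:loops} we deform the map $(\gamma,t)\mapsto\gamma(t)$,
which is null homotopic because a loop can be run back to its starting point.
This produces the right homotopy inverses at once. In~\cite{GPTW} they come
from a presentation of the loop homology and the
Poincar\'e--Birkhoff--Witt Theorem, which is why $2$ is inverted. The closest
earlier work is again~\cite{PT}, where they are constructed integrally and
for all polyhedral products. That proof develops a natural form of Mather's
Cube Lemma and uses it to obtain loop space decompositions which are natural
in~$K$. We keep from~\cite{PT} the idea of treating one vertex at a time,
using that its link is a full subcomplex, but this step of our argument
involves no fibrations or decompositions.

The integral product decomposition is due to Panov and Theriault~\cite{PT}
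and Stanton~\cite{St}, and its factors were counted by
Vylegzhanin~\cite{Vy}. The proofs in~\cite{PT} and~\cite{St} both need the
class of products of spheres and loops on spheres to be closed under
retracts. Stanton established this using the atomicity of localised loops on
spheres and the solution of the Hopf invariant one problem. The proof of
Theorem~\ref{loops} avoids that result. It takes retracts only of wedges of
spheres, for which the Hurewicz homomorphism suffices.

Section~\ref{sec:pent} follows the argument through for the pentagon.

\section{Preliminaries}\label{preli}

Throughout, $K$ is a simplicial complex on $[m]=\{1,\ldots,m\}$ containing
$\varnothing$ and all singletons, and $\overline K\subset K$ consists of these
faces alone. For $I\subset[m]$, the \emph{full subcomplex} $K_I$ consists of
the faces contained in~$I$. The complex $K$ is \emph{flag} if every set of
pairwise adjacent vertices is a face; its full subcomplexes are then flag as
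well. For a vertex $v$ put
\[
  N_v=\{j<v \mid \{j,v\}\in K\}.
\]

We work with compactly generated spaces. The loop spaces and homotopy fibres
below have the homotopy type of CW-complexes~\cite{Mi59}, so weak equivalences
between them are homotopy equivalences. Infinite products are weak products.

Let $(X,A)$ be a CW-pair with basepoint $\ast\in A$. The \emph{support} of
$x\in X^m$ is $\supp x=\{j\mid x_j\notin A\}$, and the \emph{polyhedral
product} is
\[
  (X,A)^K=\{x\in X^m\mid\supp x\in K\}.
\]
The projection $x\mapsto x_I$ onto the coordinates in $I$ maps $(X,A)^K$ to
$(X,A)^{K_I}$. It has a section, which inserts $\ast$ in the other
coordinates. For a map $f$ into $(X,A)^K$ we write $f_I$ for its composite
with this projection, and $f_j$ for its $j$th coordinate.

A CW-pair is an NDR-pair \cite[Ch.~6, \S4]{May}. Thus there are a map
$\lambda\colon X\to[0,1]$ and a homotopy $\rho_s\colon X\to X$ such that
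\begin{equation}\label{ndr}
  \lambda|_A=0,\qquad \rho_0=\mathrm{id},\qquad \rho_s|_A=\mathrm{id},\qquad
  \rho_1(x)\in A\ \text{ if }\ \lambda(x)<1.
\end{equation}
For $(D^2,S^1)$ one can take $\lambda(z)=\min(1,2-2|z|)$ and
$\rho_s(z)=(1+s)z/\max(1,(1+s)|z|)$.

The two cases of interest are $\zk=(D^2,S^1)^K$, with basepoint $1\in S^1$,
and $\djs(K)=(\C P^\infty,\ast)^K$. The torus $T^m=(S^1)^m$ is contractible
within~$\zk$: move the coordinates to $1$ through the disc, one after another.
Since $T^m$ contains the $1$-skeleton of~$\zk$, the space $\zk$ is simply
connected.

\begin{proposition}[{\cite[Th.~4.1.4, Th.~4.3.2]{BP}}]\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] If $K$ triangulates $S^{d-1}$, then $\zk$ is a closed manifold of
dimension $m+d$.
\item[(b)] There is a homotopy fibration
$\zk\to\djs(K)\to(\C P^\infty)^m$, natural for inclusions of complexes
on~$[m]$.
\end{itemize}
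\end{proposition}

Looping the $m$ inclusions $\C P^\infty\to\djs(K)$ and multiplying them gives
a section of the looped fibration. Hence
\begin{equation}\label{djsplit}
  \Omega\djs(K)\simeq T^m\times\Omega\zk.
\end{equation}

Let $\k$ be a field. The \emph{face ring} $\k[K]$ is the quotient of
$\k[x_1,\ldots,x_m]$ by the monomials $\prod_{j\in I}x_j$ with $I\notin K$.
Write $\Tor_{i,j}$ for the part of $\Tor^{\k[x_1,\ldots,x_m]}(\k[K],\k)$ of
homological degree $i$ and polynomial degree~$j$. This $\Tor$-algebra is the
homology of the Koszul complex of~$\k[K]$. The ring $\k[K]$ is \emph{Golod} if
all products and higher Massey products of classes of positive homological
degree vanish~\cite{GL}.

\begin{theorem}[{\cite[Th.~3.2.4, Th.~4.5.4]{BP}}]\label{hochster}
The $\Tor$-algebra is isomorphic to $H^*(\zk;\k)$ as an algebra, with
$\Tor_{i,j}$ lying in degree $2j-i$. It is given additively by Hochster's
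formula
\[
  \Tor_{i,j}\cong\bigoplus_{|I|=j}\widetilde H^{j-i-1}(K_I;\k),
\]
in which $I=\varnothing$ contributes the unit.
\end{theorem}

Let $\W$ be the class of spaces homotopy equivalent to a wedge, possibly
empty, of simply connected spheres with finitely many in each dimension.

\begin{theorem}[James~\cite{Ja}; Hilton~\cite{Hi} and Milnor~\cite{Mi72}]
\label{classical}
If $W\in\W$, then
\begin{itemize}
\item[(a)] $\Sigma\Omega W\in\W$;
\item[(b)] $\Omega W$ is homotopy equivalent to a product of spaces
$\Omega S^n$ with $n\ge2$, each $n$ occurring finitely often.
\end{itemize}
\end{theorem}

The next two lemmas are well known, the second being a form of results of
Porter~\cite{Po} and of Grbi\'c and Theriault~\cite{GT04}. We include their
proofs.

\begin{lemma}\label{retract}
A homotopy retract $Y$ of a space $W\in\W$ belongs to~$\W$.
\end{lemma}

\begin{proof}
The space $Y$ is simply connected. Each group $H_n(Y;\Z)$ is a summand of
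$H_n(W;\Z)$, so it is free of finite rank. For $n>0$ its elements are images
of classes in~$W$, so they are represented by maps from~$S^n$. Representing a
basis in each degree gives a homology isomorphism from a wedge of spheres
to~$Y$, and this is a homotopy equivalence by Whitehead's Theorem.
\end{proof}

\begin{lemma}\label{points}
The space $\barzk$ belongs to~$\W$.
\end{lemma}

\begin{proof}
It is obtained from $T^m$ by attaching one copy of $D^2\times T^{m-1}$ for
each vertex, along $S^1\times T^{m-1}$. So $\barzk/T^m$ is a wedge of $m$
copies of $S^2\wedge(T^{m-1})_+\simeq S^2\vee\Sigma^2T^{m-1}$. This lies
in~$\W$, because the suspension of a torus is a wedge of spheres up to
homotopy. As $T^m\to\barzk$ is null homotopic, we also have
$\barzk/T^m\simeq\barzk\vee\Sigma T^m$. Now apply Lemma~\ref{retract}.
\end{proof}

\section{The deformation}\label{sec:comp}

In the following statement, \emph{null homotopic} means homotopic to the
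constant map at the basepoint. The homotopy need not fix any point.

\begin{proposition}\label{comp}
Let $K$ be flag, and let $f\colon E\to(X,A)^K$ be a map such that
$f_{N_v}\colon E\to(X,A)^{K_{N_v}}$ is null homotopic for every vertex~$v$.
Then $f$ is homotopic, relative to $f^{-1}(A^m)$, to a map with values in
$(X,A)^{\overline K}$.
\end{proposition}

\begin{proof}
Put $K(v)=K_{[v]}\cup\overline K$, so that $K(m)=K$ and $K(1)=\overline K$.
The hypothesis on $f$ is preserved by homotopies. It is therefore enough to
suppose that $f$ takes values in $(X,A)^{K(v)}$ for some $v\ge2$, and to
deform it into $(X,A)^{K(v-1)}$ relative to $f^{-1}(A^m)$.

Write $N=N_v$, and choose a homotopy $h_s\colon E\to(X,A)^{K_N}$ with
$h_0=f_N$ and $h_1=\ast$. Using~\eqref{ndr}, define $g_s\colon E\to X^m$ by
\begin{equation}\label{formula}
  g_s(e)_N=h_{s\lambda(f_v(e))}(e),\qquad
  g_s(e)_v=\rho_s(f_v(e)),
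\end{equation}
and $g_s(e)_j=f_j(e)$ for all other~$j$. This is continuous in $(s,e)$, and
$g_0=f$. There are two cases to check.

If $f_v(e)\in A$, then $g_s(e)=f(e)$ for all~$s$. In particular the homotopy
is stationary on $f^{-1}(A^m)$. The support of $f(e)$ is a face of $K(v)$ not
containing~$v$, so it is a face of $K(v-1)$.

If $f_v(e)\notin A$, then $\supp f(e)$ is a face of $K(v)$ containing~$v$, so
all coordinates outside $N\cup\{v\}$ lie in~$A$. Hence
\[
  \supp g_s(e)\subset\sigma\cup\{v\},\qquad\text{where }
  \sigma=\supp h_{s\lambda(f_v(e))}(e)\in K_N.
\]
Every vertex of $\sigma$ is adjacent to $v$ and $K$ is flag, so
$\sigma\cup\{v\}\in K$. Thus $g_s(e)\in(X,A)^K$. Now let $s=1$. If
$\lambda(f_v(e))=1$, then $\sigma=\varnothing$ and
$\supp g_1(e)\subset\{v\}$. If $\lambda(f_v(e))<1$, then $g_1(e)_v\in A$ and
$\supp g_1(e)\subset\sigma\subset[v-1]$. Either way,
$\supp g_1(e)\in K(v-1)$.
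\end{proof}

\section{The case of a chordal graph}\label{sec:chordal}

A graph is \emph{chordal} if it has no induced cycle of length four or more.
We use the standard description of such graphs.

\begin{theorem}[\cite{FG}]\label{peo}
The vertices of a chordal graph can be numbered so that, for each~$v$, the
elements of $N_v$ are pairwise adjacent.
\end{theorem}

Such a numbering is called a \emph{perfect elimination ordering}.

\begin{theorem}[{\cite[Th.~4.6]{GPTW}}]\label{wedge}
For a flag complex $K$ and a field~$\k$, the following are equivalent:
\begin{itemize}
\item[(a)] the ring $\k[K]$ is Golod;
\item[(b)] all products of classes of positive degree in $H^*(\zk;\k)$ vanish;
\item[(c)] the $1$-skeleton of $K$ is chordal;
\item[(d)] $\zk$ is homotopy equivalent to a wedge of spheres.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(d) Use a perfect elimination ordering. As $K$ is flag, each
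$N_v$ is a face, so $\z_{K_{N_v}}$ is a product of discs and is contractible.
Proposition~\ref{comp} therefore applies to the identity map of~$\zk$, and
shows that $\zk$ is a homotopy retract of~$\barzk$. By Lemmas~\ref{points}
and~\ref{retract}, $\zk\in\W$.

(d)$\Rightarrow$(b) Cup products vanish in a wedge of spheres.

(b)$\Rightarrow$(c) Suppose that $I$ spans an induced cycle of length $n\ge4$.
By Proposition~\ref{basic}(a), $M=\z_{K_I}$ is a closed $(n+2)$-manifold, and
it is simply connected. Projection onto the coordinates of two non-adjacent
vertices retracts $M$ onto $\partial(D^2\times D^2)=S^3$, so
$H^3(M;\k)\ne0$. By Poincar\'e duality the product
$H^3(M;\k)\otimes H^{n-1}(M;\k)\to H^{n+2}(M;\k)$ is nonzero. Since $M$ is a
retract of~$\zk$, this contradicts~(b).

(a)$\Rightarrow$(b) This follows from the algebra isomorphism in
Theorem~\ref{hochster}.

(c)$\Rightarrow$(a) Build $K_I$ by adding its vertices in perfect elimination
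order. A new vertex $v$ is either isolated or the apex of a cone on the
nonempty simplex $N_v\cap I$, and attaching such a cone does not change the
homotopy type. Hence
\begin{equation}\label{discrete}
  K_I\simeq\{v\in I\mid N_v\cap I=\varnothing\},
\end{equation}
a discrete set. By Hochster's formula, $\Tor_{i,j}=0$ for $i>0$ unless
$j-i=1$. An $r$-fold Massey product of classes in $\Tor_{i_1,i_1+1},\ldots,
\Tor_{i_r,i_r+1}$, with $r\ge2$, has homological degree $\sum_k i_k+r-2$ and
polynomial degree $\sum_k i_k+r$. These differ by~$2$, so the product
vanishes.
\end{proof}

\begin{remark}
The equivalence of (a), (b) and (c) goes back to Berglund and J\"ollenbeck
\cite[Th.~6.5]{BJ}. The proof of (b)$\Rightarrow$(c) is that of~\cite{GPTW},
with Poincar\'e duality replacing the identification of~$M$. The degree count
for (c)$\Rightarrow$(a) is the usual one for ideals with a linear
resolution~\cite{BF}.
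\end{remark}

\begin{corollary}[{cf.~\cite[Cor.~4.7]{GPTW}}]\label{count}
Suppose that $K$ satisfies the conditions of Theorem~\ref{wedge}, and use a
perfect elimination ordering. Then $H^i(K_I)=0$ for all $I$ and all $i>0$. The
spheres in the wedge have dimensions $\ell+1$ with $2\le\ell\le m$, and the
number of dimension $\ell+1$ is
\[
  \sum_{|I|=\ell}\dim\widetilde H^0(K_I;\k)
  =\sum_{v=1}^m\binom{m-1-|N_v|}{\ell-1}-\binom m\ell.
\]
\end{corollary}

\begin{proof}
The first assertion follows from~\eqref{discrete}. By Theorem~\ref{hochster},
the left side of the formula is then $\dim H^{\ell+1}(\zk;\k)$, and there is
no other reduced cohomology. To obtain the right side, count the pairs $(v,I)$
with $v\in I$, $|I|=\ell$ and $N_v\cap I=\varnothing$, and
use~\eqref{discrete}.
\end{proof}

\section{The loop spaces $\Omega\zk$ and $\Omega\djs(K)$}\label{sec:loops}

We begin with the second application of Proposition~\ref{comp}.

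\begin{proposition}[{cf.~\cite[Th.~1.1]{PT}}]\label{section}
If $K$ is flag, then the inclusion
$\Omega(X,A)^{\overline K}\to\Omega(X,A)^K$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
Put $Y=(X,A)^K$, and define $f\colon\Omega Y\times[0,1]\to Y$ by
$f(\gamma,t)=\gamma(t)$. The homotopy $\gamma((1-s)t)$ shows that $f$ is null
homotopic, and hence so is every~$f_{N_v}$. Proposition~\ref{comp} deforms $f$
into $(X,A)^{\overline K}$. The deformation is stationary wherever
$f=\ast$, so in particular for $t\in\{0,1\}$ and on the constant loop. Its
adjoint is therefore a based homotopy from the identity of $\Omega Y$ to a map
with values in $\Omega(X,A)^{\overline K}$.
\end{proof}

One more fact is needed for the product decomposition. It holds for any~$K$,
and it also follows from the descriptions of such fibres in~\cite{PT}
and~\cite{SV}. We give a direct argument.

\begin{lemma}\label{susp}
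For $m\ge2$, the homotopy fibre $F$ of the projection
$\zk\to\z_{K_{[m-1]}}$ is homotopy equivalent to a suspension.
\end{lemma}

\begin{proof}
Let $P$ be the contractible space of paths in $\z_{K_{[m-1]}}$ which start at
the basepoint. Then
\[
  F=\{(\omega,z)\in P\times D^2\mid(\omega(1),z)\in\zk\}.
\]
This space contains $P\times S^1$. Moreover, if it contains $(\omega,z)$ with
$|z|<1$, then it contains $\{\omega\}\times D^2$. For $a=\pm1$, let
$F_a\subset F$ be the open set where $z\ne a$. Sliding $z$ away from $a$ along
the chord through these two points is a deformation retraction of
$D^2\setminus\{a\}$ onto $S^1\setminus\{a\}$. By the previous observations, it
gives a deformation retraction of $F_a$ onto the contractible space
$P\times(S^1\setminus\{a\})$.

So the metrisable space $F$ is the union of two contractible open sets. It is
homotopy equivalent to the double mapping cylinder of
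$F_{-1}\leftarrow F_{-1}\cap F_1\to F_1$ \cite[Prop.~4G.2]{Ha}, and hence to
the suspension of $F_{-1}\cap F_1$.
\end{proof}

\begin{theorem}[{cf.~\cite[Th.~5.3]{GPTW}}]\label{loops}
For every flag complex~$K$, without localisation:
\begin{itemize}
\item[(a)] $\Omega\djs(\overline K)\to\Omega\djs(K)$ has a right homotopy
inverse;
\item[(b)] $\Omega\barzk\to\Omega\zk$ has a right homotopy inverse;
\item[(c)] $\Omega\zk$ is homotopy equivalent to a product of loops on
spheres, and $\Omega\djs(K)$ to the product of this space with $m$ circles.
\end{itemize}
\end{theorem}

\begin{remark}
Localising rationally or at an odd prime gives the statement in~\cite{GPTW}.
\end{remark}

\begin{proof}
Parts (a) and (b) are Proposition~\ref{section} for the pairs
$(\C P^\infty,\ast)$ and $(D^2,S^1)$.

For (c), we use induction on~$m$. If $m=1$, then $\zk=D^2$ is contractible.
Let $m\ge2$ and let $F$ be as in Lemma~\ref{susp}. The projection
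$\zk\to\z_{K_{[m-1]}}$ has a section, so
\begin{equation}\label{split}
  \Omega\zk\simeq\Omega\z_{K_{[m-1]}}\times\Omega F.
\end{equation}
Each space in the list
\[
  F,\qquad\Sigma\Omega F,\qquad\Sigma\Omega\zk,\qquad\Sigma\Omega\barzk
\]
is a homotopy retract of the next. The first retraction exists because $F$ is
a suspension $\Sigma C$, and the composite
$\Sigma C\to\Sigma\Omega\Sigma C\to\Sigma C$ of the canonical maps is the
identity. The second comes from~\eqref{split}, and the third from~(b). The last
space belongs to $\W$ by Lemma~\ref{points} and Theorem~\ref{classical}(a).
Hence $F\in\W$ by Lemma~\ref{retract}.

By Theorem~\ref{classical}(b), $\Omega F$ is homotopy equivalent to a product
of loops on spheres. So is $\Omega\z_{K_{[m-1]}}$ by induction, and therefore
so is $\Omega\zk$ by~\eqref{split}. The assertion about $\Omega\djs(K)$
follows from~\eqref{djsplit}.
\end{proof}

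The proof shows that $\Sigma\Omega\zk\in\W$, which also recovers the
following.

\begin{corollary}[{\cite[Cor.~5.2]{GPTW}}]
For flag~$K$, the groups $H_n(\Omega\zk;\Z)$ are free abelian.\qed
\end{corollary}

\section{An example: The pentagon}\label{sec:pent}

Let $K$ be the cycle with vertices $1,\ldots,5$ in cyclic order. Then
\[
  N_1=\varnothing,\quad N_2=\{1\},\quad N_3=\{2\},\quad N_4=\{3\},\quad
  N_5=\{1,4\}.
\]
The first four sets are faces, so the path $K_{[4]}$ is in perfect elimination
order. Corollary~\ref{count} gives
\[
  \z_{K_{[4]}}\simeq(S^3)^{\vee3}\vee(S^4)^{\vee2}.
\]

The set $N_5$ is not a face, and $\zk$ retracts onto $\z_{K_{N_5}}=S^3$. Thus
Proposition~\ref{comp} does not apply to the identity map of~$\zk$. It does
apply to loops. Its first step, given by~\eqref{formula}, replaces a loop
$\gamma=(\gamma_1,\ldots,\gamma_5)$ by
\[
  t\longmapsto\bigl(\gamma_1(\tau),\,\gamma_2(t),\,\gamma_3(t),\,
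  \gamma_4(\tau),\,\rho_1(\gamma_5(t))\bigr),
  \qquad\tau=\bigl(1-\lambda(\gamma_5(t))\bigr)\,t.
\]
Whenever the fifth coordinate of the new loop is off the circle, we have
$\tau=0$, so the first and fourth coordinates are at the basepoint. The edges
$\{1,5\}$ and $\{4,5\}$ are no longer used. Three more steps remove the
remaining edges.

The wedge of spheres $F$ in~\eqref{split} can be read off from Poincar\'e
series. The series of $\Omega\zk$ is $(1-5t^2-5t^3+t^5)^{-1}$
\cite[\S6]{GPTW}. By the Bott--Samelson Theorem, that of $\Omega\z_{K_{[4]}}$
is $(1-3t^2-2t^3)^{-1}$, and that of $\Omega F$ is
$(1-\sum_nb_nt^{n-1})^{-1}$, where $b_n$ is the number of $n$-spheres in~$F$.
It follows from~\eqref{split} that $\sum_nb_nt^{n-1}=t^2(2-t)/(1-2t)$.
Therefore
\[
  \Omega\zk\simeq\Omega\bigl((S^3)^{\vee3}\vee(S^4)^{\vee2}\bigr)\times
  \Omega\Bigl((S^3)^{\vee2}\vee\bigvee_{n\ge4}(S^n)^{\vee3\cdot2^{n-4}}\Bigr).
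\]

\begin{thebibliography}{99}

\bibitem{BF} J.~Backelin and R.~Fr\"oberg, \emph{Koszul algebras, Veronese
subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl.
\textbf{30} (1985), 85--97.

\bibitem{BJ} A.~Berglund and M.~J\"ollenbeck, \emph{On the Golod property of
Stanley--Reisner rings}, J. Algebra \textbf{315} (2007), 249--273.

\bibitem{BP} V.~M.~Buchstaber and T.~E.~Panov, \emph{Toric Topology}, Math.
Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{FG} D.~R.~Fulkerson and O.~A.~Gross, \emph{Incidence matrices and
interval graphs}, Pacific J. Math. \textbf{15} (1965), 835--855.

\bibitem{GPTW} J.~Grbi\'c, T.~Panov, S.~Theriault and J.~Wu, \emph{The
homotopy types of moment-angle complexes for flag complexes}, Trans. Amer.
Math. Soc. \textbf{368} (2016), 6663--6682; arXiv:1211.0873.

\bibitem{GT04} J.~Grbi\'c and S.~Theriault, \emph{Homotopy type of the
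complement of a configuration of coordinate subspaces of codimension two},
Russian Math. Surveys \textbf{59} (2004), 1207--1209.

\bibitem{GT07} J.~Grbi\'c and S.~Theriault, \emph{The homotopy type of the
complement of a coordinate subspace arrangement}, Topology \textbf{46} (2007),
357--396.

\bibitem{GW} V.~Gruji\'c and V.~Welker, \emph{Discrete Morse theory for
moment-angle complexes of pairs $(D^n,S^{n-1})$}, arXiv:1212.2028.

\bibitem{GL} T.~H.~Gulliksen and G.~Levin, \emph{Homology of Local Rings},
Queen's Papers in Pure and Appl. Math. 20, Queen's University, 1969.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press,
2002.

\bibitem{Hi} P.~J.~Hilton, \emph{On the homotopy groups of the union of
spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{IK} K.~Iriye and D.~Kishimoto, \emph{Fat-wedge filtration and
decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019),
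1--51.

\bibitem{Ja} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math.
\textbf{62} (1955), 170--197.

\bibitem{May} J.~P.~May, \emph{A Concise Course in Algebraic Topology}, Univ.
of Chicago Press, 1999.

\bibitem{Mi59} J.~Milnor, \emph{On spaces having the homotopy type of a
CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{Mi72} J.~Milnor, \emph{On the construction $FK$}, in: J.~F.~Adams,
Algebraic Topology: A Student's Guide, Cambridge Univ. Press, 1972.

\bibitem{PT} T.~Panov and S.~Theriault, \emph{The homotopy theory of
polyhedral products associated with flag complexes}, Compos. Math.
\textbf{155} (2019), 206--228; arXiv:1709.00388.

\bibitem{Po} G.~J.~Porter, \emph{The homotopy groups of wedges of
suspensions}, Amer. J. Math. \textbf{88} (1966), 655--663.

\bibitem{St} L.~Stanton, \emph{Loop space decompositions of moment-angle
complexes associated to flag complexes}, arXiv:2306.12814.

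\bibitem{SV} L.~Stanton and F.~Vylegzhanin, \emph{Anick's conjecture for
polyhedral products}, arXiv:2506.15573.

\bibitem{Vy} F.~Vylegzhanin, \emph{Loop homology of moment-angle complexes in
the flag case}, arXiv:2403.18450.

\end{thebibliography}

\end{document}
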